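\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Slow motion in mass-conserving systems]{Slow motion of layers in mass-conserving reaction--diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multi-layer patterns for two-component mass-conserving reaction--diffusion systems with bistable kinetics on an interval. No gradient structure is assumed. We prove that these patterns are metastable and that their layers obey an explicit system of ODEs. The results are uniform in the ratio of the diffusivities when this ratio is small, and they include the shadow system. They also hold for every fixed ratio below one for which a single front is spectrally stable. The law of motion interpolates between those of the Cahn--Hilliard and the mass-conserving Allen--Cahn equations, and it gives the lifetime of a generic pattern with its sharp prefactor. In particular, under the usual hypotheses for a stable single layer, we prove two recent conjectures on metastability and on the approximation by the shadow system.
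\end{abstract}

\maketitle

\section{Introduction}
The \emph{mass-conserving reaction--diffusion system}
\begin{equation}\label{eq:sys}
u_t=\e^2u_{xx}+f(u,v),\qquad v_t=Dv_{xx}-f(u,v),\qquad x\in(0,1),\ t>0,
\end{equation}
is a basic model of cell polarization \cite{IOM,MJE}. A protein switches between a slowly diffusing form $u$, bound to the membrane, and a rapidly diffusing form $v$. We impose homogeneous Neumann conditions, so that $\int_0^1(u+v)\,dx$ is constant. When $f(\cdot,v)$ is bistable, a front of $u$ depletes $v$ as it advances and eventually stops, a mechanism known as \emph{wave pinning}. The formal limit $D\to\infty$ is the \emph{shadow system}
\begin{equation}\label{eq:shadow}
u_t=\e^2u_{xx}+f(u,v),\qquad v=v(t),\qquad v'=-\int_0^1f(u,v)\,dx,
\end{equation}
which we regard as the case $D=\infty$ of \eqref{eq:sys}.

This paper concerns solutions with several layers when $\e$ is small. Our basic assumption is that $f\in C^4(\R^2)$ and that, for some $v^*$ and $u_-<u_+$,
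\begin{equation}\label{eq:ass}
\begin{gathered}
f(u_\pm,v^*)=0,\qquad \int_{u_-}^{u_+}f(s,v^*)\,ds=0>\int_{u_-}^{u}f(s,v^*)\,ds\quad\text{for }u\in(u_-,u_+),\\
f_u(u_\pm,v^*)<\min\{0,f_v(u_\pm,v^*)\},\qquad \int_{u_-}^{u_+}f_v(s,v^*)\,ds>0.
\end{gathered}
\end{equation}
The conditions involving $f_v$ are automatic if $f_v>0$, as in the model of \cite{MJE}.

We first recall what is known. Stationary solutions with one layer were constructed and analyzed in \cite{KTI,IK}, where the sign of the last integral in \eqref{eq:ass} decides their stability. Patterns with more layers are observed to persist for a long time and then to coarsen \cite{IOM,BWHYF}. The coarsening rates were computed by formal asymptotics in \cite{BWHYF,WBF}, where a diffusion-limited and a reaction-limited regime are distinguished. More recently, on the basis of a study of a cubic model with a stable single layer, two conjectures were proposed for general $f$ \cite[Conjectures 5.1 and 5.2]{ML}.
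\begin{enumerate}
\item[(C1)] The shadow system has metastable patterns: solutions on the local unstable manifold of a multi-layer stationary solution move with speed $O(e^{-C/\e})$.
\item[(C2)] For large $D$, the system \eqref{eq:sys} has metastable patterns with speed $O(e^{-C/\e})$, and its dynamics is well approximated by that of \eqref{eq:shadow}.
\end{enumerate}

Rigorous results of this type go back to Carr and Pego \cite{CP} and Fusco and Hale \cite{FH} for the Allen--Cahn equation. They were extended to the Cahn--Hilliard equation by Bates and Xun \cite{BX}, and to a hyperbolic mass-conserving Allen--Cahn equation in \cite{Fo}. In these problems the distance from a manifold of layered profiles is controlled through an underlying energy. For \eqref{eq:sys}, a Lyapunov functional is known for special nonlinearities \cite{JM}, but not in general. The theory of weakly interacting pulses and fronts \cite{Ei} needs no energy. It does require a spectral gap for the single wave on the line, and the conservation law rules this out.

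We shall prove (C1) and (C2) under \eqref{eq:ass}, and we shall not need $D$ to be large. There is $d_0>0$, independent of $\e$, such that our results hold uniformly for
\[
\e^2/d_0\le D\le\infty.
\]
They also hold for any fixed ratio $\e^2/D\in(0,1)$ for which the single front is spectrally stable. We construct a manifold of profiles with $N$ layers at $h_1<\dots<h_N$. It attracts a neighborhood of algebraic size into an exponentially thin channel, which a solution can leave only when two layers, or a layer and the boundary, nearly meet. In the channel, to leading order,
\begin{equation}\label{eq:law}
\begin{gathered}
h_j'=\e(p_{j-1}+p_j),\qquad j=1,\dots,N,\qquad p_0=p_N=0,\\
\sigma(p_{j-1}+2p_j+p_{j+1})+\kappa\frac{\e}{D}\,l_jp_j=\alpha_{j+1}-\alpha_{j-1},\qquad j=1,\dots,N-1.
\end{gathered}
\end{equation}
Here $l_j=h_{j+1}-h_j$, the interaction $\alpha_j$ is exponentially small in $l_j/\e$, and $\sigma,\kappa>0$ are explicit. For $D\ll\e$ this is the law of Bates and Xun, and for $D\gg\e$ it is the law of the mass-conserving Allen--Cahn equation. A similar interpolation was obtained formally for the viscous Cahn--Hilliard equation in \cite{SW}. From \eqref{eq:law} we deduce the lifetime of a generic pattern up to a factor $1+O(\e)$. We also show that the shadow system approximates \eqref{eq:sys} in the uniform norm, during any fixed fraction of this lifetime, as soon as $D\gg\e$. We do not follow solutions through the annihilation of layers.

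As in \cite{CP}, we write the solution as a layered profile plus a remainder. The main point is the decay of the remainder. We eliminate $u$ from the resolvent equation, in the spirit of the method of Nishiura and Fujii \cite{NF}. The resulting scalar problem is not symmetric. However, the contributions to its quadratic form from the plateaus, from the layers and from diffusion lie in a common sector of opening less than $\pi$, so they cannot cancel. This gives decay with constants algebraic in $\e$, which is enough because the interactions are exponentially small.

Section \ref{sec:prel} introduces the layered profiles. Section \ref{sec:slow} contains the linear estimate, the main result (Theorem \ref{thm:main}) and the proof of (C1). In Section \ref{sec:layers} we derive \eqref{eq:law}, compute lifetimes and complete the proof of (C2).

\section{Preliminaries}\label{sec:prel}
In this section we fix the hypotheses and collect the properties of the layered profiles.

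\subsection{The single front}
Following \cite{IOM,BWHYF}, we replace $v$ by the potential of the total flux. Set
\[
d:=\e^2/D\in[0,1),\qquad c:=1-d,\qquad Z:=v+du,\qquad g(u,Z):=f(u,Z-du).
\]
In the variable $y=x/\e\in I:=(0,1/\e)$, both \eqref{eq:sys} and \eqref{eq:shadow} become
\begin{equation}\label{eq:uZ}
u_t=u_{yy}+g(u,Z),\qquad Z_t+cPu_t=-SZ.
\end{equation}
If $d>0$, then $P$ is the identity and $S=-d^{-1}\partial_y^2$ with Neumann conditions. If $d=0$, then $P$ is the mean over $I$, $S=0$, and the second component of every pair of functions is understood to be constant in $y$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the product and the norm of $L^2(I)$, and $\|\cdot\|_1$ for the norm of $H^1(I)$. In both cases $\|z_y\|^2=d\la Sz,z\ra$.

We say that $(H_d)$ holds if there are $Z^*$ and $u_-<u_+$ such that the functions $W(u):=-\int_{u_-}^ug(s,Z^*)\,ds$ and $b(u):=g_Z(u,Z^*)$ satisfy
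\begin{equation}\label{eq:Hd}
\begin{gathered}
W(u_\pm)=W'(u_\pm)=0,\qquad A_\pm^2:=W''(u_\pm)>0,\qquad W>0\ \text{ in }(u_-,u_+),\\
A_\pm^2+c\,b(u_\pm)>0,\qquad J:=\int_{u_-}^{u_+}b(s)\,ds>0.
\end{gathered}
\end{equation}
Thus $(H_0)$ is \eqref{eq:ass}. It implies $(H_d)$ for small $d$, by the implicit function theorem applied to $g(u_\pm,Z)=0$ and $\int_{u_-}^{u_+}g(s,Z)\,ds=0$.

Let $\Phi$ be the increasing solution of $\Phi''=W'(\Phi)$ with $\Phi(\pm\infty)=u_\pm$ and $\Phi(0)=(u_-+u_+)/2$. With $A_\pm>0$, there are $K_\pm>0$ such that
\[
|\Phi(y)-u_\pm|=K_\pm e^{-A_\pm|y|}+O(e^{-2A_\pm|y|})\qquad\text{as }y\to\pm\infty,
\]
and the derivatives of $\Phi$ decay at the same rates. We define
\[
\sigma:=\int_\R(\Phi')^2\,dy,\qquad \kappa:=cJ(u_+-u_-).
\]
Under $(H_0)$, all these objects depend in a Lipschitz way on $d$ near $0$. From now on we work in one of the following two regimes.
\begin{enumerate}
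\item[(A)] $(H_0)$ holds and $0\le d\le d_0$, where $d_0>0$ is a small constant depending only on $f$ and on the number $N$ of layers.
\item[(B)] $d\in(0,1)$ is fixed, $(H_d)$ holds, and the linearization of \eqref{eq:uZ} at $(\Phi,Z^*)$ in $L^2(\R)^2$ has no eigenvalue $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$.
\end{enumerate}
The letters $C,\nu$ denote positive constants that may change from line to line. They do not depend on $\e$ or on the positions of the layers, and in regime (A) they do not depend on $d$. We write $\eta$ for any quantity of the form $C\exp(-\nu/\sqrt\e)$. In particular, $\eta$ absorbs negative powers of $\e$.

\subsection{Layered profiles}
Fix $N\ge1$ and alternating signs $s_j=(-1)^{j-1}s_1$. For $h\in\R^N$ put $h_0:=-h_1$, $h_{N+1}:=2-h_N$ and
\[
l_j:=h_{j+1}-h_j\quad(0\le j\le N),\qquad \ell(h):=\min_jl_j,\qquad \Omega:=\{h:\ell(h)>\sqrt\e\}.
\]
The $j$-th \emph{plateau} is the interval between $h_j$ and $h_{j+1}$. We denote by $\bar u_j,A_j,K_j$ the values of $u_\pm,A_\pm,K_\pm$ with the sign $s_j$, and we set
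\[
\alpha_j:=2A_j^2K_j^2\exp(-A_jl_j/\e),\qquad \alpha=\alpha(h):=\max_{0\le j\le N}\alpha_j.
\]
Note that $\nu e^{-C/\e}\le\alpha\le\eta$ in $\Omega$.

Let $\xi_j:=h_j/\e$. Extend these points to an increasing sequence $(\xi_j)_{j\in\mathbb Z}$ by repeated reflection about the ends of $I$, and let $\Phi_j(y):=\Phi(s_j(y-\xi_j))$. We define
\begin{equation}\label{eq:U}
U=U^h:=\Phi_j+\sum_{i>j}\bigl(\Phi_i-\Phi_i(-\infty)\bigr)+\sum_{i<j}\bigl(\Phi_i-\Phi_i(+\infty)\bigr).
\end{equation}
This function does not depend on $j$. It is even about both ends of $I$, so it satisfies the Neumann conditions. In the original variables the profiles are
\[
u^h(x):=U^h(x/\e),\qquad v^h:=Z^*-du^h.
\]
We abbreviate $b=b(U)$ and introduce, for $1\le j\le N$,
\[
U_j:=\partial_{\xi_j}U,\qquad R:=U_{yy}-W'(U),\qquad \cL:=\partial_y^2-W''(U).
\]
The derivative $\partial_{\xi_j}$ moves the reflected copies of $\xi_j$ as well. On $I$, the function $U_j$ and its first derivatives in $y$ and $\xi$ are bounded by $Ce^{-\nu|y-\xi_j|}$, and $U_j=-\Phi_j'+O(\eta)$. Hence, up to errors $O(\eta)$,
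\begin{equation}\label{eq:moments}
\la U_i,U_j\ra=\sigma\delta_{ij},\qquad \la1,U_j\ra=-s_j(u_+-u_-),\qquad \la b,U_j\ra=-s_jJ.
\end{equation}
The next two lemmas are variants of estimates in \cite{CP}.

\begin{lem}\label{lem:R}
For $h\in\Omega$, the functions $R$ and $\partial_{\xi_j}R=\cL U_j$, and their first derivatives in $y$, are uniformly $O(\alpha)$. Moreover,
\begin{equation}\label{eq:force}
\la R,U_j\ra=\alpha_j-\alpha_{j-1}+O(\eta\alpha).
\end{equation}
\end{lem}
\begin{proof}
On $[\xi_j,\xi_{j+1}]$ write $\Phi_j=\bar u_j+\theta$ and $\Phi_{j+1}=\bar u_j+\tilde\theta$. The tail of any other front has to cross a whole plateau adjacent to that front before reaching this interval. The remaining terms in \eqref{eq:U} and their derivatives therefore sum to $O(\alpha)$, and
\[
R=W'(\bar u_j+\theta)+W'(\bar u_j+\tilde\theta)-W'(\bar u_j+\theta+\tilde\theta)+O(\alpha).
\]
The main term is $\theta\tilde\theta$ times a $C^2$ function of $(\theta,\tilde\theta)$. Since $\theta$ and $\tilde\theta$ decay at rate $A_j$ from opposite ends, the first claim follows.

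Let $y_j$ be the midpoint of $[\xi_j,\xi_{j+1}]$. Up to $O(\eta)$, the function $U_j$ equals $-U_y$ on $(y_{j-1},y_j)$ and vanishes elsewhere in $I$. Thus
\[
\la R,U_j\ra=\Bigl[W(U)-\tfrac12U_y^2\Bigr]_{y_{j-1}}^{y_j}+O(\eta\alpha).
\]
At $y_j$ we have $|U-\bar u_j|=2K_je^{-A_jl_j/2\e}+O(\alpha)$ and, by symmetry, $U_y=O(\alpha)$. So the expression in brackets equals $\alpha_j+O(\alpha^{3/2})$ there.
\end{proof}

Define the self-adjoint operators
\[
\Pi w:=\sigma^{-1}\sum_{j=1}^N\la w,U_j\ra U_j,\qquad B:=-\cL+\Pi,
\]
the second with Neumann conditions.

\begin{lem}\label{lem:B}
For small $\e$ and $h\in\Omega$, we have $\la Bw,w\ra\ge\nu\|w\|_1^2$ and $\|w\|_{L^\infty}\le C\|Bw\|_{L^\infty}$.
\end{lem}
\begin{proof}
Since $\Phi'>0$, zero is the lowest eigenvalue of $-\partial_y^2+W''(\Phi)$ on $\R$, and it is simple and isolated. The analogue of $B$ for a single front is therefore coercive in $H^1(\R)$. Take a partition $\sum\chi_i^2=1$ with $|\chi_i'|+|\chi_i''|\le C\sqrt\e$, having one function for each layer and one for each plateau. We may assume that $U$ is within $\eta$ of $\Phi_j$ or of $\bar u_j$ on each support. Then
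\[
\la Bw,w\ra\ge\sum_i\la B\chi_iw,\chi_iw\ra-C\e\|w\|^2,
\]
which gives the first claim.

For the second, let $\chi=e^{-\mu|y-y_*|}$ with $y_*\in I$. The decay of $U_j$ gives $\la Bw,\chi^2w\ra\ge\la B\chi w,\chi w\ra-C\mu\|\chi w\|^2$ in the sense of forms. For a small fixed $\mu$ we obtain $|w(y_*)|\le C\|\chi w\|_1\le C\|\chi Bw\|\le C\|Bw\|_{L^\infty}$.
\end{proof}

Finally, suppose that $\ell(k)\ge2\sqrt\e$ and that $r:=\|u-U^k\|_{L^\infty}$ is below a small constant. By \eqref{eq:moments} and the implicit function theorem, there is a locally unique $h\in\Omega$ with $|h-k|\le C\e r$ such that
\begin{equation}\label{eq:coord}
u=U^h+w,\qquad \la w,U_j\ra=0\quad\text{for }j=1,\dots,N.
\end{equation}
This decomposition can be continued along a solution as long as $w$ stays small and $h\in\Omega$.

\section{Slow dynamics near the layered profiles}\label{sec:slow}
We now write \eqref{eq:uZ} in the coordinates \eqref{eq:coord} and show that the remainder becomes, and then stays, exponentially small.

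\subsection{Equations of motion and linear estimates}
Put $Z=Z^*+z$ and $X=(w,z)$. Let $\cX$ be the space of such pairs with the norm $\|\cdot\|_1$, and suppose that $\|X\|_1$ is small. Since $\Pi w=0$,
\[
u_t=R-Bw+bz+\mathcal N,\qquad \|\mathcal N\|_1\le C\|X\|_1^2.
\]
Differentiating the conditions in \eqref{eq:coord} gives
\[
\sum_i\bigl(\la U_i,U_j\ra-\la w,\partial_{\xi_i}U_j\ra\bigr)\xi_i'=\la u_t,U_j\ra.
\]
By Lemma \ref{lem:R}, $\la Bw,U_j\ra=-\la w,\cL U_j\ra=O(\eta\|w\|)$. Setting $E:=(\eta+\|X\|_1)(\alpha+\|X\|_1)$, we arrive at
\begin{align}
\sigma\xi_j'&=\la R+bz,U_j\ra+O(E),\label{eq:xi}\\
X_t&=\cA_hX+\mathcal R_h+O_{\cX}(E),\label{eq:X}
\end{align}
where
\[
\cA_h\begin{pmatrix}w\\z\end{pmatrix}:=\begin{pmatrix}-Bw+(1-\Pi)bz\\-Sz+cP(Bw-bz)\end{pmatrix},\qquad
\mathcal R_h:=\begin{pmatrix}(1-\Pi)R\\-cPR\end{pmatrix}.
\]
We consider $\cA_h$ without any orthogonality constraint, so that its domain does not depend on $h$.

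In the variables $(w,z-dw)$, the operator $\cA_h$ is $\operatorname{diag}(\partial_y^2,-S)$ plus a perturbation of norm at most $C_0$, both in $L^2$ and in $\cX$. The constant $C_0$ is uniform, and the perturbation is uniformly Lipschitz in $\xi$. For $d=0$ this uses $Pw_{yy}=0$. It follows that $\cA_h$ has compact resolvent and generates an analytic semigroup. Its resolvent is uniformly bounded at distance at least $2C_0$ from $(-\infty,0]$.

\begin{prop}\label{prop:res}
In regimes \emph{(A)} and \emph{(B)}, for small $\e$ and $h\in\Omega$,
\[
\|(\lambda-\cA_h)^{-1}\|_{L^2\to L^2}\le C\e^{-2}\qquad\text{whenever }\operatorname{Re}\lambda\ge0.
\]
\end{prop}
\begin{proof}
It suffices to prove an a priori estimate for $|\lambda|\le2C_0$. Let $(\lambda-\cA_h)(w,z)=(F,G)$ and $\beta:=\|F\|+\|G\|$. The two equations are equivalent to
\begin{gather}
(\lambda+B)w=(1-\Pi)bz+F,\label{eq:res1}\\
\lambda(z+cPw)+Sz+cP\Pi bz=G+cPF.\label{eq:res2}
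\end{gather}
By Lemma \ref{lem:B}, $\|w\|\le C(\|z\|+\beta)$, so we only have to bound $z$. Set
\[
Q:=\la Sz,z\ra+\frac\kappa\sigma\sum_{j=1}^N|z(\xi_j)|^2,\qquad H:=Q+|\lambda|\|z\|^2,
\]
and
\[
n:=\|z_y\|+\sum_{j=1}^N|z(\xi_j)|,\qquad m:=\sum_{j=1}^N\int_Ie^{-\nu|y-\xi_j|}|z_y|\,dy.
\]
We have $n\le C\sqrt Q$ and $m\le C\|z_y\|\le C\sqrt{dQ}$. Since $I$ has length $1/\e$, we also have
\begin{equation}\label{eq:poincare}
\|z\|^2\le C\e^{-2}Q.
\end{equation}

\emph{Step 1: the layers.} By \eqref{eq:moments},
\[
\la bz,U_j\ra=-s_jJz(\xi_j)+O(m+\eta n),\qquad
\la z,U_j\ra=-s_j(u_+-u_-)z(\xi_j)+O(m+\eta n).
\]
Therefore
\begin{equation}\label{eq:step1}
\la Sz,z\ra+c\la\Pi bz,z\ra=Q+O\bigl(m\sqrt Q+\eta Q\bigr).
\end{equation}

\emph{Step 2: the plateaus.} Let $\psi$ equal $b(\bar u_j)/(\lambda+A_j^2)$ on $[\xi_j+1,\xi_{j+1}-1]$, and interpolate linearly across the layers. On $I$, both $\psi_y$ and $b-(\lambda+W''(U))\psi$ are bounded by $C\sum_{j=1}^Ne^{-\nu|y-\xi_j|}$. By \eqref{eq:res1}, the norm of $(\lambda+B)(w-\psi z)$ in the dual of $H^1(I)$ is then at most $C(n+\beta)$. Lemma \ref{lem:B} gives $\|w-\psi z\|\le C(n+\beta)$, whence
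\begin{equation}\label{eq:step2}
\la z+cw,z\ra=\Theta\|z\|^2+O\bigl((n+\beta)\|z\|\bigr).
\end{equation}
Here $\Theta$ is a convex combination of the two numbers
\[
\frac{\lambda+A_\pm^2+c\,b(u_\pm)}{\lambda+A_\pm^2}.
\]
For $a,a'>0$ and $\operatorname{Re}\lambda\ge0$ we have $\operatorname{Re}[(\lambda+a')(\bar\lambda+a)]\ge aa'$. By \eqref{eq:Hd}, $\Theta$ lies in a fixed compact subset of the open right half-plane. The argument of $\lambda\Theta$ thus stays away from $\pm\pi$, and
\[
\bigl|\lambda\Theta\|z\|^2+Q\bigr|\ge\nu H.
\]
Taking the product of \eqref{eq:res2} with $z$ and using \eqref{eq:step1}--\eqref{eq:step2}, we obtain
\begin{equation}\label{eq:key}
\nu H\le C\bigl(\beta\|z\|+m\sqrt Q+|\lambda|\,n\|z\|\bigr).
\end{equation}

\emph{Step 3: regime} (A). We have $m\sqrt Q\le C\sqrt d\,H$. From $|z(\xi_j)|^2\le\e\|z\|^2+2\|z\|\|z_y\|$ we get $n^2\le C(\e+\sqrt d)(\|z\|^2+Q)$. As $\lambda$ is bounded, this yields
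\[
|\lambda|\,n\|z\|\le C(\e+\sqrt d)^{1/2}H.
\]
If $\e$ and $d_0$ are small, then \eqref{eq:key} gives $H\le C\beta\|z\|$. By \eqref{eq:poincare}, $\|z\|\le C\e^{-2}\beta$.

\emph{Step 4: regime} (B), \emph{low frequencies.} Suppose that $|\lambda|\le\lambda_0$. Then $|\lambda|\,n\|z\|\le C\sqrt{\lambda_0}\,H$. To estimate $m$, fix $\rho\ge1$ and integrate \eqref{eq:res2} on $(\xi_j-\rho,\xi_j+\rho)$. For some constants $\gamma_1,\gamma_2$ we have, uniformly on this interval,
\[
z_y=\gamma_1+\gamma_2\Phi_j+O_\rho\bigl(|\lambda|\|z\|+\beta+\eta n\bigr).
\]
Because $u_-\ne u_+$, the $L^2$ norm of $\gamma_1+\gamma_2\Phi_j$ on the interval is at least $\nu\sqrt\rho\,(|\gamma_1|+|\gamma_2|)$. The rest of $I$ contributes at most $Ce^{-\nu\rho}\|z_y\|$ to the $j$-th term of $m$. Hence
\[
m\le C\rho^{-1/2}\|z_y\|+C_\rho\bigl(|\lambda|\|z\|+\beta+\eta n\bigr)
\le\bigl(C\rho^{-1/2}+C_\rho(\sqrt{\lambda_0}+\eta)\bigr)\sqrt H+C_\rho\beta.
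\]
Choose $\rho$ large, and then $\lambda_0$ and $\e$ small. Now \eqref{eq:key} gives $H\le C\beta(\|z\|+\beta)$, and we conclude by \eqref{eq:poincare}.

\emph{Step 5: regime} (B), \emph{the remaining frequencies.} Let $|\lambda|\ge\lambda_0$. The operators $\Pi\cL$, $\cL\Pi$ and $\Pi^2-\Pi$ have norm $O(\eta)$. Applying $\Pi$ to \eqref{eq:res1}, we find $\|\Pi w\|\le C\beta+\eta\|X\|$. Thus $\varphi:=w+\lambda^{-1}\Pi bz$ solves
\begin{equation}\label{eq:truelin}
\lambda\varphi-\cL\varphi-bz=0,\qquad \lambda z+Sz+c(\cL\varphi+bz)=0,
\end{equation}
up to errors of norm $C\beta+\eta\|X\|$. These are the eigenvalue equations for the linearization of \eqref{eq:uZ}. At a constant state $(u_\pm,Z^*)$, their dispersion relation is
\[
\lambda\,\frac{\lambda+k^2+A_\pm^2+c\,b(u_\pm)}{\lambda+k^2+A_\pm^2}+\frac{k^2}d=0.
\]
By the sign argument of Step 2, it has no root with $k\in\R$, $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$. The corresponding operator at the front is therefore Fredholm on this connected set of $\lambda$. Its index is zero, since it is invertible for large $\lambda$. By (B) it is invertible, uniformly for $\lambda_0\le|\lambda|\le2C_0$.

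Apply these bounds on the line to $\chi_i(\varphi,z)$, with the partition of Lemma \ref{lem:B} and even reflection at the ends of $I$. The commutators are $O(\sqrt\e\,\|(\varphi,z)\|_1)$ and can be absorbed. We get $\|(\varphi,z)\|\le C\beta+\eta\|X\|$, and so $\|X\|\le C\beta$.
\end{proof}

\subsection{Main result}
We can now state the metastability of the profiles $(u^h,v^h)$.

\begin{thm}\label{thm:main}
Let $N\ge1$ and assume \emph{(A)} or \emph{(B)}. There are $\e_0,\nu,C>0$ with the following property. Let $\e<\e_0$ and $\ell(h^0)\ge2\sqrt\e$, and let the initial datum satisfy
\begin{equation}\label{eq:data}
\|u_0-u^{h^0}\|_{H^1(0,1)}+\|v_0-v^{h^0}\|_{H^1(0,1)}\le\e^{13}.
\end{equation}
Then there are $T\in(0,\infty]$ and a curve $h:[0,T)\to\Omega$, with $|h(0)-h^0|\le C\e^{13}$, such that the solution of \eqref{eq:sys}, or of \eqref{eq:shadow} if $D=\infty$, satisfies
\begin{align}
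\|u(t)-u^{h(t)}\|_{L^\infty}+\|v(t)-v^{h(t)}\|_{L^\infty}&\le C\e^{10}e^{-\nu\e^2t}+C\e^{-5}\alpha(h(t)),\label{eq:main1}\\
|h'(t)|&\le C\e^{11}e^{-\nu\e^2t}+C\e^{-4}\alpha(h(t))\label{eq:main2}
\end{align}
for $0<t<T$. If $T<\infty$, then $\ell(h(t))\to\sqrt\e$ as $t\to T$.
\end{thm}

The proof uses semigroup bounds for frozen positions, as in \cite{Ei,Pr}. We encode them in a family of norms, which takes the place of an energy.

\begin{prop}\label{prop:norm}
There are norms $|\cdot|_h$ on $\cX$, for $h\in\Omega$, and a rate $\omega=\nu\e^2$ such that
\begin{gather*}
\|Y\|_1\le|Y|_h\le C\e^{-2}\|Y\|_1,\qquad |e^{t\cA_h}Y|_h\le e^{-\omega t}|Y|_h,\\
\bigl||Y|_h-|Y|_{\tilde h}\bigr|\le C\e^{-6}|\xi-\tilde\xi|\,\|Y\|_1.
\end{gather*}
\end{prop}
\begin{proof}
By a Neumann series, the bound of Proposition \ref{prop:res} extends to $\operatorname{Re}\lambda\ge-2\omega$. Represent the semigroup by an integral along the boundary of the half-strip $\{\operatorname{Re}\lambda\le-2\omega,\ |\operatorname{Im}\lambda|\le2C_0\}$. For $t\ge1$, its norm in $L^2$ is then at most $C\e^{-2}e^{-2\omega t}$. By the diagonal form of the principal part, the semigroup is uniformly bounded on $\cX$ for $t\le2$, and from $L^2$ to $\cX$ at $t=1$. Hence
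\[
\|e^{t\cA_h}\|_{\cX\to\cX}\le C\e^{-2}e^{-2\omega t}\qquad\text{for all }t\ge0.
\]
Define $|Y|_h:=\sup_{t\ge0}e^{\omega t}\|e^{t\cA_h}Y\|_1$. The first two properties follow. The third is a consequence of Duhamel's formula, which gives $\|e^{t\cA_h}-e^{t\cA_{\tilde h}}\|_{\cX\to\cX}\le C\e^{-4}te^{-2\omega t}|\xi-\tilde\xi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We subtract from $X$ the stationary response to the residual,
\[
X_h:=-\cA_h^{-1}\mathcal R_h,\qquad Y:=X-X_h.
\]
By Proposition \ref{prop:norm}, $\cA_h^{-1}$ has norm at most $C\e^{-4}$ in $\cX$. Lemma \ref{lem:R} then gives $\|X_h\|_1\le C\e^{-5}\alpha$ and $\|\partial_\xi X_h\|_1\le\eta$. From \eqref{eq:xi}--\eqref{eq:X} we obtain
\begin{equation}\label{eq:Y}
|\xi'|\le C(\|Y\|_1+\e^{-5}\alpha),\qquad
Y_t=\cA_hY+O_{\cX}\bigl(\|Y\|_1^2+\eta\|Y\|_1+\eta\alpha\bigr).
\end{equation}
Let $\varrho(t):=|Y(t)|_{h(t)}$. By \eqref{eq:data} and \eqref{eq:coord}, $\|X(0)\|_1\le C\e^{12}$, so $\varrho(0)\le C\e^{10}$. As long as $h\in\Omega$ and $\varrho\le\e^9$, the upper right derivative of $\varrho$ satisfies
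\[
D^+\varrho\le-\omega\varrho+C\e^{-6}(\varrho+\eta)\varrho+\eta\alpha\le-\tfrac34\omega\varrho+\eta\alpha.
\]
Moreover, $|\alpha'|\le C|\xi'|\alpha\le\frac14\omega\alpha$ almost everywhere, so $\alpha(h(s))\le e^{\omega(t-s)/4}\alpha(h(t))$ for $s\le t$. Integration yields
\begin{equation}\label{eq:Ybound}
\|Y(t)\|_1\le\varrho(t)\le C\e^{10}e^{-\omega t/2}+\eta\,\alpha(h(t)).
\end{equation}
In particular, $\varrho$ never reaches $\e^9$. The solution and its decomposition can thus be continued until $h$ reaches $\partial\Omega$. Estimates \eqref{eq:main1}--\eqref{eq:main2} follow from \eqref{eq:Y}--\eqref{eq:Ybound}.
\end{proof}

The next statement proves (C1), together with its analogue for finite $D$. It applies to every stationary solution that is uniformly close to a layered profile, and hence to those obtained from a single layer by reflection.

\begin{cor}\label{cor:unstable}
Assume \emph{(A)} or \emph{(B)} and fix $\delta>0$. There is $r_0>0$ such that the following holds for small $\e$. Let $(u_*,v_*)$ be a stationary solution within $r_0$, in $L^\infty$, of some $(u^k,v^k)$ with $\ell(k)\ge\delta$. Then every solution converging to $(u_*,v_*)$ in $H^1$ as $t\to-\infty$ satisfies \eqref{eq:main1}--\eqref{eq:main2} without the first terms on the right, until $h$ leaves $\Omega$. In particular, its layers have speed at most $e^{-\nu\delta/\e}$ as long as $\ell(h)\ge\delta/2$.
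\end{cor}
\begin{proof}
For a stationary solution, $z$ is constant. In the coordinates \eqref{eq:coord} we have $Bw=R+bz+O(w^2+z^2)$ and $\|w\|_{L^\infty}+|z|\le Cr_0$. For small $r_0$, Lemma \ref{lem:B} gives $\|w\|_{L^\infty}\le C(|z|+\alpha)$. Taking the product with $U_1$, we find $J|z|\le C\alpha+C(r_0+\eta)|z|$. Hence $z$, $w$ and $Bw$ are uniformly $O(\alpha)$, and $(u_*,v_*)$ is within $\eta$ of a profile in $H^1$. Theorem \ref{thm:main} now applies from every sufficiently negative initial time $t_0$, and we let $t_0\to-\infty$.
\end{proof}

\section{Layer dynamics}\label{sec:layers}
In this section $N\ge2$. We identify the leading term of the velocity in \eqref{eq:main2} and draw its consequences.

\subsection{The law of motion}
Define $\Gamma:\R^{N-1}\to\R^N$ by $(\Gamma p)_j=p_{j-1}+p_j$, where $p_0=p_N=0$. This map is injective, with range $\{V:\sum_js_jV_j=0\}$. Let
\[
M(h):=\sigma\Gamma^T\Gamma+\kappa\frac\e D\operatorname{diag}(l_1,\dots,l_{N-1}),\qquad
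a(h):=(\alpha_{j+1}-\alpha_{j-1})_{j=1}^{N-1}.
\]
Then \eqref{eq:law} reads $h'=\cP(h)$, with $\cP:=\e\Gamma M^{-1}a$.

\begin{thm}\label{thm:law}
In the setting of Theorem \ref{thm:main}, for $0<t<T$,
\[
|h'-\cP(h)|\le\frac{C\e}{\ell(h)}|\cP(h)|+Ce^{-\nu/\sqrt\e}\alpha(h)+C\e^{11}e^{-\nu\e^2t}.
\]
\end{thm}
\begin{proof}
Write $X_h=(\bar w,\bar z)$ and $V_j:=\sigma^{-1}\la R+b\bar z,U_j\ra$. By \eqref{eq:xi}, $\xi'=V+O(\|Y\|_1+\eta\alpha)$. Eliminating $\bar w$ from $\cA_hX_h+\mathcal R_h=0$ gives
\[
S\bar z=-cP\sum_iV_iU_i.
\]
Recall that $V$ and $\bar z$ are $O(\e^{-5}\alpha)$. Integrating over $I$, we get $\sum_is_iV_i=O(\eta\alpha)$. Integrating over $(0,y)$, we get
\begin{equation}\label{eq:zy}
J\bar z_y=-d\kappa\sum_is_iV_i\bigl(\mathbf 1_{\{y>\xi_i\}}+O(e^{-\nu|y-\xi_i|})\bigr)+O(\eta\alpha),
\end{equation}
which holds trivially when $d=0$.

Put $p_j:=s_j\sum_{i\le j}s_iV_i$ for $1\le j\le N-1$, so that $V=\Gamma p+O(\eta\alpha)$. By \eqref{eq:zy}, \eqref{eq:moments} and \eqref{eq:force}, the following identities hold up to errors $O(d|p|+\eta\alpha)$:
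\[
s_jJ\bigl(\bar z(\xi_j)-\bar z(\xi_{j+1})\bigr)=\kappa\frac\e Dl_jp_j,\qquad
\sigma V_j+s_jJ\bar z(\xi_j)=\alpha_j-\alpha_{j-1}.
\]
Add the second identity for $j$ and $j+1$, and insert the first. We obtain
\begin{equation}\label{eq:implicit}
h'=\e\Gamma p+O(\e\|Y\|_1+\eta\alpha),\qquad Mp=a+O(d|p|+\eta\alpha).
\end{equation}
The least eigenvalue of $M$ is at least $\nu(1+d\ell/\e)$. Hence $|p-M^{-1}a|\le C(\e/\ell)|p|+\eta\alpha$. Since $\e/\ell\le\sqrt\e$, we may replace $|p|$ by $|M^{-1}a|$ on the right. The claim follows from \eqref{eq:Ybound}.
\end{proof}

\subsection{The lifetime of a pattern}
Set
\[
\Lambda(h):=\min_{0\le j\le N}A_jl_j,\qquad \mu:=1+\e/D,
\]
so that $\alpha$ is comparable to $e^{-\Lambda/\e}$ and $1\le\mu\le2/\e$. Given $h^0$, let $\Lambda_*$ be the maximum of $\Lambda$ over all $0\le h_1\le\dots\le h_N\le1$ with the same mass, that is, with $\sum_js_jh_j=\sum_js_jh^0_j$.

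Let $n_0=n_N=2$, and $n_j=1$ otherwise. Let $e_1,\dots,e_{N-1}$ be the standard basis of $\R^{N-1}$, put $e_j=0$ for all other $j$, and set $q_i:=e_{i-1}-e_{i+1}$. Then
\begin{equation}\label{eq:qi}
a=\sum_{i=0}^N\alpha_iq_i,\qquad \nabla l_i\cdot\Gamma p=-n_i\,q_i\cdot p.
\end{equation}
The vector $q_i$ vanishes only if $N=2$ and $i=1$. In that case $l_i$ is fixed by the mass.

\begin{thm}\label{thm:life}
Fix $\delta>0$. In the setting of Theorem \ref{thm:main}, let $\ell(h^0)\ge\delta$. For small $\e$ the following hold, with constants that may depend on $\delta$.
\begin{enumerate}
\item[(i)] $T\ge\nu\mu\,e^{\Lambda(h^0)/\e}$.
\item[(ii)] If $\Lambda(h^0)\le\Lambda_*-\delta$, then $T\le C\mu\,e^{\Lambda(h^0)/\e}$.
\item[(iii)] Suppose that $q_i\ne0$ and that $A_il_i\le A_jl_j-\delta$ at $h^0$ for all $j\ne i$. Put $M_0:=M(h^0)$ and $m_i:=n_i\,q_i\cdot M_0^{-1}q_i$. Then
\begin{equation}\label{eq:T0}
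T=(1+O(\e))\,T_0,\qquad T_0:=\frac{\exp(A_il_i(h^0)/\e)}{2A_i^3K_i^2\,m_i}.
\end{equation}
Moreover, for each fixed $\theta\in(0,1)$ and all $0\le t\le\theta T_0$,
\begin{equation}\label{eq:path}
h(t)=h^0-\frac{\e}{A_im_i}\log\Bigl(1-\frac t{T_0}\Bigr)\Gamma M_0^{-1}q_i+O(\e^2).
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
Let $t_1:=\e^{-4}$. By \eqref{eq:main2}, $h=h^0+O(\e^9)$ on $[0,t_1]$. For $t\ge t_1$, the terms containing $e^{-\nu\e^2t}$ are $O(\eta\alpha)$. We consider only such times.

(i) While $\ell\ge\delta/2$, the eigenvalues of $M$ are comparable to $\mu$. Thus $|h'|\le C\e\alpha/\mu$ and $|(1/\alpha)'|\le C/\mu$. During a time $\nu\mu/\alpha(h^0)$, the quantity $\alpha$ can at most double, and $h$ moves by $O(\e)$.

(ii) Let $\Psi:=\e\sum_j\alpha_j/(n_jA_j)$. This function is comparable to $\e\alpha$, and $\Gamma^T\nabla\Psi=a$ by \eqref{eq:qi}. Let $h^*$ realize $\Lambda_*$, and suppose that $\Lambda(h)\le\Lambda_*-\delta/2$. Consider
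\[
\nabla\Psi(h)\cdot(h-h^*)=\sum_j\frac{\alpha_j}{n_j}\bigl(l_j(h^*)-l_j(h)\bigr).
\]
If $A_jl_j(h)\le\Lambda(h)+\delta/4$, then $l_j(h^*)-l_j(h)\ge\nu$. The other terms are $O(\eta\alpha)$. The sum is therefore at least $\nu\alpha$. Conservation of mass, \eqref{eq:moments} and \eqref{eq:main1} give $\sum_js_j(h_j-h_j^*)=O(\e^9)$. So $h-h^*$ lies within $O(\e^9)$ of the range of $\Gamma$, and we conclude that $|a|\ge\nu\alpha$.

We now use \eqref{eq:implicit}. Since $d$ is at most $C\sqrt\e$ times the least eigenvalue of $M$, we have $|a|\le2|Mp|$ and
\[
a\cdot p\ge\tfrac12\,p\cdot Mp\ge\nu|Mp|^2/\mu\ge\nu\alpha^2/\mu.
\]
Consequently,
\[
\Psi'=\e\,a\cdot p+O(\eta\alpha^2)\ge\frac{\nu}{\e\mu}\Psi^2.
\]
As $\Psi$ increases, we have $\Lambda(h)\le\Lambda(h^0)+C\e$, so the condition $\Lambda(h)\le\Lambda_*-\delta/2$ persists up to time $T$. Integrating the inequality gives
\begin{equation}\label{eq:remaining}
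T-t\le C\mu/\alpha(h(t))\qquad\text{for }t_1\le t<T,
\end{equation}
which proves (ii).

(iii) By \eqref{eq:qi}, moving $h^0$ in the direction $-\Gamma q_i$ preserves the mass and increases $l_i$. So the hypothesis of (ii) holds with a smaller $\delta$. While $|h-h^0|$ is below a small constant, we have $a=\alpha_iq_i+O(\eta\alpha)$. Since $m_i$ is comparable to $1/\mu$, Theorem \ref{thm:law} gives
\begin{equation}\label{eq:dominant}
\begin{aligned}
h'&=\e\alpha_i\bigl(\Gamma M_0^{-1}q_i+m_i\,O(\e+|h-h^0|)\bigr),\\
l_i'&=-\e m_i\alpha_i\bigl(1+O(\e+|h-h^0|)\bigr).
\end{aligned}
\end{equation}
In particular, $l_i$ decreases and $|h'|\le C|l_i'|$. The time needed for $l_i$ to decrease by a small fixed $r>0$ is therefore
\[
\frac1{\e m_i\alpha_i(h^0)}\int_0^r\bigl(1+O(\e+s)\bigr)e^{-A_is/\e}\,ds=(1+O(\e))\,T_0.
\]
By \eqref{eq:remaining}, the remaining time is exponentially small compared with $T_0$, and so is $t_1$. This proves \eqref{eq:T0}.

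The same integral shows that $|h-h^0|\le C\e$ for $t\le\theta T_0$. There $(1/\alpha_i)'=-A_im_i(1+O(\e))$, so $\alpha_i=(1+O(\e))\,\alpha_i(h^0)/(1-t/T_0)$. Integrating the first equation in \eqref{eq:dominant} gives \eqref{eq:path}.
\end{proof}

\begin{rem}
For two layers, with the left boundary plateau dominant, \eqref{eq:T0} becomes
\[
T_0=\Bigl(\sigma+\frac{\kappa\e l_1}{2D}\Bigr)\frac{e^{2A_0h_1/\e}}{2A_0^3K_0^2},
\]
evaluated at $h^0$. This is the sum of a reaction time and a diffusion time, in agreement with the two regimes found formally in \cite{WBF}.
\end{rem}

\subsection{Comparison with the shadow system}
The metastability asserted in (C2) is contained in Theorem \ref{thm:main} and Corollary \ref{cor:unstable}. It remains to compare the two dynamics. We indicate the dependence on $D$ by a superscript.

\begin{cor}\label{cor:shadow}
Assume \eqref{eq:ass}. For small $\e$, $D\ge\e$ and $h\in\Omega$,
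\[
|\cP^D(h)-\cP^\infty(h)|\le C\,\frac\e D\,\e\,\alpha^\infty(h).
\]
Next, fix $\theta\in(0,1)$, and let $h^0$ satisfy the hypotheses of Theorem \ref{thm:life}\emph{(iii)} for $D=\infty$. Consider solutions of \eqref{eq:sys} and \eqref{eq:shadow}, each satisfying \eqref{eq:data} for its own profile at $h^0$. If $\e$ and $\e/D$ are small, then $T^D/T^\infty=1+O(\e+\e/D)$ and
\[
\sup_{0\le t\le\theta T^\infty}\Bigl(\|u^D(t)-u^\infty(t)\|_{L^\infty}+\|v^D(t)-v^\infty(t)\|_{L^\infty}\Bigr)\le C\Bigl(\e+\frac\e D\Bigr).
\]
\end{cor}
\begin{proof}
The constants $A_\pm,K_\pm,\sigma$ differ from their values at $d=0$ by $O(d)$, and $d/\e=\e/D\le1$. Hence $\alpha_j^D=(1+O(\e/D))\alpha_j^\infty$ and $M^D=M^\infty+O(\e/D)$. This gives the first estimate and, by \eqref{eq:T0}, the ratio of the lifetimes.

Applying \eqref{eq:path} with a slightly larger $\theta$, we get $|h^D-h^\infty|\le C\e(\e+\e/D)$ for $t\le\theta T^\infty$. In $L^\infty$, the profiles have Lipschitz constant $C/\e$ with respect to $h$ and $C$ with respect to $d$. The last claim now follows from \eqref{eq:main1}.
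\end{proof}

The two profiles at $h^0$ differ by $O(d\,\e^{-1/2})$ in $H^1(0,1)$. For $D\ge\e^{-12}$, the corollary therefore applies to two solutions with the same initial datum, provided that this datum is within $\e^{13}/2$ of the shadow profile.

\end{document}
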